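\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Sharp factorization of odd symmetric operators\\ through one another}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\BM}{{\mathbb B}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\pth}{\precsim_\theta}
\newcommand{\qed}{\hfill $\Box$\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
Let $I$ be a real unitary with $I^2=\pm\one$ and put $A^\tau=I^*A^tI$. Schulz-Baldes showed that every $T=T^\tau$ is of the form $A^\tau A$. Here it is proved that, for arbitrary $S=S^\tau$ and $T=T^\tau$, any factorization $T=XSY$ can be replaced by a symmetric one $T=A^\tau SA$ with $\|A\|^2\leq\|X\|\,\|Y\|$ and $\Ker(A)=\Ker(T)$. The bound is optimal, and no assumption on the kernels is made. The proof rests on a complete spectral description of the operators $XSY$ with contractions $X$ and $Y$, which involves logarithmic integrals of a spectral shift function. If $X$ and $Y$ are invertible, then $A$ can be chosen invertible, with an arbitrarily small loss in the bounds on $A$ and $A^{-1}$. A parity obstruction shows that this loss is unavoidable for odd symmetric operators.
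\end{abstract}

\section{R\'esum\'e}
\label{sec-resume}

Fix a separable complex Hilbert space $\Hh$, a complex conjugation $\Cc$ on it, and a real unitary $I$ with $I^2=\epsilon\one$, where $\epsilon=\pm1$. With the transpose $A^t=\Cc A^*\Cc$ and the antiunitary $\Theta=I\Cc$, put
$$
A^\tau\;=\;I^*A^tI\;=\;\Theta^{-1}A^*\Theta\;,\qquad A\in\BM(\Hh)\;.
$$
The bounded operators with $T^\tau=T$ form the set $\BM(\Hh,I)$. They are called odd symmetric if $\epsilon=-1$ and even symmetric if $\epsilon=1$. Extending a matrix theorem of Hua \cite{Hua} and Siegel \cite{Sie}, Schulz-Baldes \cite[Theorem~1]{SB} proved that each odd symmetric $T$ equals $A^\tau A$ for some bounded $A$, and that $\Ker(A)=\Ker(T)$ can be achieved when $\Ker(T)$ has even or infinite dimension. The even counterpart is \cite[Theorem~3]{SB}.

These results determine the operators $A^\tau SA$ for $S=\one$. The present paper determines them for every $S\in\BM(\Hh,I)$, together with the exact size of $A$ that is needed. Evidently $T=A^\tau SA$ forces $T$ to factor through $S$. The main result states that this is the only constraint, and that symmetry of the factorization costs nothing in norm.

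\begin{theo}
\label{theo-main}
Let $S,T\in\BM(\Hh,I)$ and suppose that $T=XSY$ with $X,Y\in\BM(\Hh)$. Then there is $A\in\BM(\Hh)$ such that
$$
T\;=\;A^\tau SA\;,\qquad \|A\|^2\;\leq\;\|X\|\,\|Y\|\;,\qquad \Ker(A)\;=\;\Ker(T)\;.
$$
In addition, $A$ can be chosen such that $A^*|S|A=|T|$.
\end{theo}

The bound cannot be improved for any $S$ and $T$, because $X=A^\tau$, $Y=A$ is itself an admissible pair. For $S=\one$ one recovers the theorem of \cite{SB} without its hypothesis on the kernel, and with the least possible norm $\|A\|^2=\|T\|$. After multiplication by $I$, Theorem~\ref{theo-main} becomes a statement on congruences $A^tBA$ of skew-symmetric or symmetric operators $B$. It can be read as a version of Douglas' lemma \cite{Dou} for bilinear forms.

For matrices and compact operators, Theorem~\ref{theo-main} follows from the normal forms and a comparison of singular values. In general, singular values do not decide whether $T=XSY$ is solvable with contractions, and the set of such $T$ is not closed. The exact condition is the second result of the paper.

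Let $a$ and $b$ be the restrictions of $|S|$ and $|T|$ to $\Ker(S)^\perp$ and $\Ker(T)^\perp$. Put
$$
\Sigma=\sigma(a)\cup\sigma(b)\;,\qquad m_a(x)=\dim\Ker(a-x)\;,\qquad d(x)=m_b(x)-m_a(x)\;,
$$
and $d_\pm=\max(\pm d,0)$. The number $d(x)$ is only used when $m_a(x)<\infty$, and it may be $+\infty$. Call a measurable set $G\subset\RM$ {\it thin at $x$} if
$$
\int_{G\cap(x,x+1)}\frac{dt}{t-x}\;<\;\infty\;.
$$
A {\it profile above} $e\geq0$ is a locally constant function $\xi:(e,\infty)\setminus\Sigma\to\NM_0$ which vanishes for large arguments and has the following property. At each $x\in\Sigma$ with $x>e$, both multiplicities are finite, $\Sigma$ does not accumulate from the left, and
\begin{align}
&\xi(x-)=\xi(x+)-d(x)&&\mbox{if $x$ is isolated in $\Sigma$,}\label{eq-rule1}\\
&\xi(x-)=d_-(x)\mbox{ and }\{\xi\neq d_+(x)\}\mbox{ is thin at }x&&\mbox{otherwise.}\label{eq-rule2}
\end{align}
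Above the essential spectra, $\xi(t)$ is just the number of eigenvalues of $a$ exceeding $t$ minus that of $b$. Rule \eqref{eq-rule2} continues this count through accumulation points. Two profiles agree on their common domain, as one sees by looking at the supremum of the points where they differ. Hence there is a least $e\geq0$ above which a profile exists.

\begin{theo}
\label{theo-crit}
Let $S,T\in\BM(\Hh)$ be arbitrary, let $e$ be this least level and $\xi$ the profile above it. There are contractions $X,Y$ with $T=XSY$ if and only if one of the following holds:

\vspace{.1cm}

\noindent {\rm (i)} $e=0$ or $m_a(e)=\infty$.

\vspace{.1cm}

\noindent {\rm (ii)} $m_a(e)<\infty$, the set $\{\xi<p\}$ is thin at $e$ for every integer $p\leq d(e)$, and moreover

$(\alpha)$ $\sigma(a)$ accumulates at $e$ from the left, or

$(\beta)$ $\Sigma$ accumulates at $e$ from the right and $\{\xi\neq d_+(e)\}$ is not thin at $e$.

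\vspace{.1cm}

\noindent For $S,T\in\BM(\Hh,I)$, the same condition is equivalent to $T=A^\tau SA$ with a contraction $A$.
\end{theo}

As an illustration, take positive diagonal operators $S$ and $T$ which commute with $\Theta$ and whose eigenvalues are all double. Let those of $S$ be $1+2^{-n}$, $n\geq1$. Let those of $T$ be $\frac12$ and $1+2^{-n}(1-\delta_n)$, where $0\leq\delta_n<\frac12$. By Theorem~\ref{theo-crit}, the infimum of $\|A\|$ over the solutions of $T=A^\tau SA$ is always $1$, and it is attained exactly when $\sum_n\delta_n=\infty$.

The next result concerns invertible factors. It shows that equivalent operators in $\BM(\Hh,I)$ are congruent, but that the two-sided analogue of the sharp bound is false.

\begin{theo}
\label{theo-inv}
Let $S,T\in\BM(\Hh,I)$ and $T=XSY$ with invertible $X$ and $Y$.

\vspace{.1cm}

\noindent {\rm (i)} For every $\lambda>1$ there is an invertible $A$ with $T=A^\tau SA$ and
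$$
\|A\|^2\;\leq\;\lambda\,\|X\|\,\|Y\|\;,\qquad \|A^{-1}\|^2\;\leq\;\lambda\,\|X^{-1}\|\,\|Y^{-1}\|\;.
$$

\noindent {\rm (ii)} If $\epsilon=-1$ and $\dim\Hh=\infty$, then {\rm (i)} fails in general for $\lambda=1$, even for positive invertible $S$ and $T$.
\end{theo}

Whether $\lambda=1$ is allowed for $\epsilon=1$ is not settled here. Finally, in the case $S=\one$ of \cite{SB}, an optimal factor is given by a formula. This result is much more elementary than the preceding ones.

\begin{theo}
\label{theo-cont}
If $\dim\Hh=\infty$, there is a map $T\in\BM(\Hh,I)\mapsto A(T)\in\BM(\Hh)$ with
$$
A(T)^\tau A(T)=T\;,\qquad A(T)^*A(T)=|T|\;,\qquad \|A(T)-A(T')\|\leq C\,\|T-T'\|^{\frac12}\;,
$$
where $C$ is a universal constant. If $\epsilon=-1$ and $4\leq\dim\Hh<\infty$, no continuous map satisfies even the first identity.
\end{theo}

Let us indicate what is taken from earlier work. Proposition~\ref{prop-polar} is the refined polar decomposition of Garcia and Putinar \cite{GP}, in the generality of \cite{CK}; see also \cite{LZ,SB} for skew-symmetric normal forms. Proposition~\ref{prop-rankone} belongs to the classical theory of rank one perturbations \cite{AD,Sim,Pol}. The matching argument for Theorem~\ref{theo-inv}(i) follows ideas from the study of operator ranges \cite{FW} and of distances between unitary orbits \cite{AzD}. Two-sided orbits under unitary and invertible operators, and their norm closures, are treated in \cite{Nie}. A sensitivity to the fine behavior of eigenvalues near an accumulation point, similar to that in Theorem~\ref{theo-crit}, occurs in the kernel problem for diagonals of compact operators \cite{BJ}. I am not aware of earlier versions of Theorem~\ref{theo-main} for general $S$, of Theorem~\ref{theo-crit}, or of Theorem~\ref{theo-inv}(ii).

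Section~\ref{sec-red} turns Theorem~\ref{theo-main} into a comparison problem for positive operators. Section~\ref{sec-rank} provides the tools from perturbation theory. In Section~\ref{sec-proof} the condition of Theorem~\ref{theo-crit} is shown to be necessary for a complex solution of the comparison problem, and sufficient for a real or quaternionic one. The last two sections prove Theorems~\ref{theo-inv} and \ref{theo-cont}.

\section{Reduction to positive operators}
\label{sec-red}

A {\it structure} on a Hilbert space is an antiunitary $\theta$ with $\theta^2=\epsilon\one$. Put $\kappa=1$ for $\epsilon=1$ and $\kappa=2$ for $\epsilon=-1$. A space with a structure is an orthogonal sum of $\kappa$-dimensional {\it blocks}, each spanned by a unit vector $\phi=\theta\phi$ or by an orthonormal Kramers pair $\phi,\theta\phi$. Therefore its dimension is infinite or a multiple of $\kappa$. It also embeds into any other such space of at least the same dimension by an isometry that intertwines the structures.

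\begin{proposi}
\label{prop-polar}
For $T\in\BM(\Hh,I)$ there is a structure $\theta_T$ on $\Ker(T)^\perp$ which commutes with $|T|$ and satisfies $\Theta T=\theta_T|T|$. Let also $S\in\BM(\Hh,I)$, and let $A:\Ker(T)^\perp\to\Ker(S)^\perp$ be bounded with $A\theta_T=\theta_SA$ and $A^*aA=b$. Then the extension of $A$ by zero satisfies $T=A^\tau SA$ and $\Ker(A)=\Ker(T)$.
\end{proposi}

\noindent {\bf Proof.} The antilinear operator $L=\Theta T$ satisfies $L^*=\epsilon L$ and $L^*L=|T|^2$. Thus $L^2=\epsilon|T|^2$, so that $L$ commutes with $|T|$, and its range is dense in $\Ker(T)^\perp$. The phase $\theta_T$ in $L=\theta_T|T|$ therefore has the stated properties. Next,
$$
\Theta A^\tau SA\;=\;A^*\Theta SA\;=\;A^*\theta_S\,aA\;=\;\theta_TA^*aA\;=\;\Theta T\;,
$$
and $A$ is injective on $\Ker(T)^\perp$ because $b$ is.
\qed

For bounded self-adjoint operators $a$ and $b$, possibly on different separable spaces, write $b\precsim a$ if
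$$
b\;\leq\;W^*aW\qquad\mbox{for some isometry }W\;.
$$
If $a$ and $b$ commute with given structures and $W$ can be chosen to intertwine them, write $b\pth a$. Both relations are transitive, pass to direct sums, and are unchanged when the same constant is added to $a$ and $b$. The restriction of $a$ to its spectral subspace for $(t,\infty)$ is denoted by $a_{>t}$, and $a_{\geq t}$, $a_{<t}$, $a_{\leq t}$ are defined likewise. The symbol $t\one_r$ stands for the scalar $t$ on a space of dimension $r\leq\infty$, equipped with a structure when one is needed.

\begin{proposi}
\label{prop-order}
{\rm (i)} If $a\geq0$ and $Z$ is an injective contraction, then $Z^*aZ\precsim a$.

\vspace{.1cm}

\noindent {\rm (ii)} If $b\precsim a$, then $b_{>t}\precsim a_{>t}$ and $b_{\geq t}\precsim a_{\geq t}$ for all $t\in\RM$.

\vspace{.1cm}

\noindent {\rm (iii)} If $a,b$ are positive and injective and $b\precsim a$, then $b=A^*aA$ for a contraction $A$. If $b\pth a$, then $A$ can be chosen to intertwine the structures.
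\end{proposi}

\noindent {\bf Proof.} (i) Let $c=Z^*aZ$, and let $a^{1/2}Z=Uc^{1/2}$ be the polar decomposition. Then
\begin{equation}
\label{eq-flip}
UcU^*\;=\;a^{1/2}ZZ^*a^{1/2}\;\leq\;a\;,
\end{equation}
whence $c\leq U^*aU$. The range of $U$ is orthogonal to $\Ker(a)$, and $Z$ maps $\Ker(U)=\Ker(c)$ injectively into $\Ker(a)$. So $U$ extends to an isometry $W$ that maps $\Ker(c)$ into $\Ker(a)$, and $W^*aW=U^*aU$.

(ii) One may take $t=0$. Let $\Delta$ be $(0,\infty)$ or $[0,\infty)$, and let $Z$ be the restriction of $\chi_\Delta(a)W$ to $\Ran\,\chi_\Delta(b)$. The restrictions of $a$ and $b$ to their spectral subspaces for $\Delta$ satisfy $b_\Delta\leq Z^*a_\Delta Z$. If $Z\psi=0$ for a unit vector $\psi$, then $\langle\psi,b\psi\rangle\in\Delta$ while $\langle W\psi,aW\psi\rangle\notin\Delta$. This contradicts $b\leq W^*aW$. Thus $Z$ is injective and (i) applies.

(iii) Take $Z=W$ in \eqref{eq-flip}. As $c\geq b$ is injective, $U$ is an isometry, and $UbU^*\leq a$. By Douglas' lemma \cite{Dou}, $Ub^{1/2}=a^{1/2}A$ with a contraction $A$, so that $A^*aA=b$. The operators $U$ and $A$ are uniquely determined by $W$. Hence they intertwine the structures if $W$ does.
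\qed

\begin{proposi}
\label{prop-XSY}
Let $S,T\in\BM(\Hh)$, with $a,b$ as in Section~\ref{sec-resume}. Then $T=XSY$ with contractions $X,Y$ if and only if $b\precsim a$.
\end{proposi}

\noindent {\bf Proof.} Given $X$ and $Y$, let $|S|Y=Vc$ be the polar decomposition. Then $|T|^2\leq c^2$ and $(VcV^*)^2=|S|YY^*|S|\leq|S|^2$. The square root is operator monotone, so $|T|\leq c\leq V^*|S|V$. Since $\Ker(c)\subset\Ker(T)$, the operator $V$ maps $\Ker(T)^\perp$ isometrically into $\Ker(S)^\perp$. Thus $b\precsim a$. Conversely, if $b=A^*aA$ with a contraction $A$ and $V_S,V_T$ are the phases of $S,T$, then $T=(V_TA^*V_S^*)SA$.
\qed

Theorem~\ref{theo-main} is thereby reduced to the implication $b\precsim a\Rightarrow b\pth a$.

\section{Rank one perturbations}
\label{sec-rank}

Let $G\subset\RM$ be bounded and measurable. Call $x\in\RM$ a {\it pole} of $G$ if
$$
\int_{x-1}^{x+1}\big|\chi_G(t)-\chi_{(x,\infty)}(t)\big|\,\frac{dt}{|t-x|}\;<\;\infty\;,
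$$
and a {\it zero} of $G$ if the same holds with $\chi_{(-\infty,x)}$ in place of $\chi_{(x,\infty)}$. For instance, an interval has a pole at its left end and a zero at its right end.

\begin{proposi}
\label{prop-rankone}
{\rm (i)} Let $c$ be bounded and self-adjoint with countable spectrum, and $c'=c+|v\rangle\langle v|$. Let $G$ be the set of $t\notin\sigma(c)$ which are eigenvalues of $c+s|v\rangle\langle v|$ for some $s\in(0,1)$. Then $m_{c'}(x)=m_c(x)-1$ if $x$ is a pole of $G$, $m_{c'}(x)=m_c(x)+1$ if $x$ is a zero of $G$, and $m_{c'}(x)=m_c(x)$ otherwise. The point $x$ is a pole if and only if $v$ is not orthogonal to $\Ker(c-x)$.

\vspace{.1cm}

\noindent {\rm (ii)} Let $G$ be bounded with countable boundary. There are operators $c\leq c'$ with simple pure point spectrum, commuting with a common conjugation, whose eigenvalues are the poles and the zeros of $G$ respectively.
\end{proposi}

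\noindent {\bf Proof.} Let $\mu,\mu'$ be the spectral measures of $v$ for $c,c'$. The resolvent identity gives
$$
F(z)\;:=\;1+\int\frac{\mu(dt)}{t-z}\;=\;\Big(1-\int\frac{\mu'(dt)}{t-z}\Big)^{-1}\;.
$$
A point $t\notin\sigma(c)$ is an eigenvalue of $c+s|v\rangle\langle v|$ exactly when $1+s(F(t)-1)=0$. Hence $G=\{t\notin\sigma(c):F(t)<0\}$. The exponential representation \cite{AD,Sim} states that $\log F$ is the Cauchy transform of $\frac1\pi\arg F(t+\imath0)$. Here it reads
\begin{equation}
\label{eq-exp}
F(z)\;=\;\exp\int_G\frac{dt}{t-z}\;.
\end{equation}
It follows that, as $y\downarrow0$,
$$
\log\big(y\,|F(x+\imath y)|\big)\;=\;-\int_{x-1}^{x+1}\big|\chi_G(t)-\chi_{(x,\infty)}(t)\big|\,\frac{|t-x|\,dt}{(t-x)^2+y^2}\;+\;O(1)\;.
$$
Because $\mu(\{x\})=\lim_{y\downarrow0}y|F(x+\imath y)|$, monotone convergence shows that the atoms of $\mu$ are the poles of $G$. The same computation for $1/F$ shows that the atoms of $\mu'$ are the zeros of $G$. Now $v$ generates the same cyclic subspace for $c$ and $c'$, and $c=c'$ on its orthogonal complement. This proves (i).

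For (ii), define $F$ by \eqref{eq-exp}. It maps the upper half-plane into its closure and tends to $1$ at infinity. It also continues analytically across $\RM\setminus\partial G$, with real non-zero values. Thus $F(z)=1+\int\mu(dt)/(t-z)$ with a finite measure $\mu$ on $\partial G$. Let $c$ be multiplication by $t$ on $L^2(\mu)$, and let $v=1$. Then $v$ is cyclic, and $\mu'$ is carried by $\partial G$ as well. So both measures are atomic, and their atoms were determined above.
\qed

\begin{proposi}
\label{prop-layers}
Let $(G_j)$ be countably many subsets of a bounded interval, each with countable boundary. Suppose that $P(x)$ of them have a pole at $x$ and $Z(x)$ of them have a zero at $x$. Let $a,b$ be bounded self-adjoint operators with pure point spectrum, commuting with structures, such that
$$
m_b(x)\;=\;\kappa\,\big(n(x)+P(x)\big)\;,\qquad m_a(x)\;=\;\kappa\,\big(n(x)+Z(x)\big)\;,\qquad x\in\RM\;,
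$$
with some $n(x)\in\NM_0\cup\{\infty\}$. Then $b\leq U^*aU$ for an intertwining unitary $U$.
\end{proposi}

\noindent {\bf Proof.} Form the direct sum of the pairs in Proposition~\ref{prop-rankone}(ii). Add to both members a real diagonal operator with multiplicities $n(x)$, and tensor with a block. This gives operators $\tilde b\leq\tilde a$ which commute with a common structure and have the same multiplicities as $b$ and $a$. Identifying eigenspaces by intertwining unitaries yields $U$.
\qed

\section{Proof of the factorization property}
\label{sec-proof}

In this section $a$ and $b$ are positive and injective, and $e$, $\xi$ are as in Theorem~\ref{theo-crit}. Each point of $\Sigma\cap(e,\infty)$ is the right end of a gap of $\Sigma$, so this set is countable. Let us begin with necessity. Assuming $b\precsim a$, define
$$
\zeta(t)\;=\;\sup\,\{r\in\NM_0\,:\,b_{>t}\oplus t\one_r\precsim a_{>t}\}\;.
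$$
The value $r=0$ is admissible by Proposition~\ref{prop-order}(ii). The next result is the inductive step in the proof that $\zeta\leq\xi$.

\begin{proposi}
\label{prop-step}
Let $b\precsim a$. Let $x\geq e$ satisfy $m_a(x)<\infty$, and suppose that $\zeta\leq\xi$ on $(x,\infty)\setminus\Sigma$. Write $d=d(x)$.

\vspace{.1cm}

\noindent {\rm (i)} The set $\{\xi<p\}$ is thin at $x$ for every integer $p\leq d$.

\vspace{.1cm}

\noindent {\rm (ii)} Let $b_{\geq x}\oplus t\one_r\precsim a_{\geq x}$ with $t<x$ and $r\in\NM_0$. If $\Sigma$ does not accumulate at $x$ from the right, then $r\leq\xi(x+)-d$. If $\{\xi\neq d_+\}$ is thin at $x$, then $r\leq d_-$. In both cases $d$ is finite.
\end{proposi}

\noindent {\bf Proof.} The relation assumed in (ii) always holds for $r=0$, so both items can be treated together. Put $c_0=b_{\geq x}\oplus t\one_r$, and choose an isometry $W$ with $c_0\leq\hat a:=W^*a_{\geq x}W$. Then $\hat a\geq x$, and $m_{\hat a}(x)\leq m_a(x)$ because $W$ maps $\Ker(\hat a-x)$ into $\Ker(a-x)$. We construct a finite chain
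$$
c_0\leq c_1\leq\dots\leq c_n\leq\hat a\;,\qquad c_j=c_{j-1}+|v_j\rangle\langle v_j|\;.
$$
All $c_j$ have countable spectrum. Let $G_j$ be the set which Proposition~\ref{prop-rankone}(i) attaches to the $j$th step.

The first $r$ steps remove the spectrum below $x$. Put $Q=2(\hat a-x)-(c_0-x)$. Then $-Q\leq c_0-x\leq Q$, so there is a self-adjoint contraction $R$ on $\Ker(Q)^\perp$ with
$$
c_0-x\;=\;Q^{1/2}RQ^{1/2}\;,\qquad \hat a-x\;=\;Q^{1/2}\,\tfrac12(\one+R)\,Q^{1/2}\;.
$$
The range of $Q^{1/2}$ is dense in $\Ker(Q)^\perp$. Therefore the maximal dimension of a negative definite subspace is the same for $R$ as for $c_0-x$, namely $r$. Write $R=R_+-R_-$ for the decomposition into positive and negative parts, and $Q^{1/2}R_-Q^{1/2}=\sum_{j=1}^r|v_j\rangle\langle v_j|$. Then $c_r-x=Q^{1/2}R_+Q^{1/2}$, and $R_+\leq\frac12(\one+R)$ gives $x\leq c_r\leq\hat a$.

A rank one step reduces the number of eigenvalues below $x$ by at most one, so each of these $r$ steps reduces it by exactly one. By continuity of the eigenvalues in the coupling constant, each of $G_1,\dots,G_r$ contains an interval with right end $x$. None of these sets has a pole at $x$. Let $z$ be the number of those with a zero at $x$, that is, of those which are thin at $x$. Then $m_{c_r}(x)=m_b(x)+z$.

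The remaining steps reduce the multiplicity of $x$. As long as $m_{c_j}(x)>m_a(x)$, there is $\psi\in\Ker(c_j-x)$ which is not annihilated by $D=\hat a-c_j\geq0$. Take $v_{j+1}=\langle\psi,D\psi\rangle^{-1/2}D\psi$. Then $|v_{j+1}\rangle\langle v_{j+1}|\leq D$ by the Cauchy--Schwarz inequality, and $\langle v_{j+1},\psi\rangle\neq0$. So $G_{j+1}$ has a pole at $x$, and the multiplicity drops by one. Hence $p$ such steps are possible for every integer $p$ with $0\leq p\leq(d+z)_+$. Put $n=r+p$.

Now let $s>x$ lie neither in $\Sigma$ nor in the spectrum of any $c_j$. Proposition~\ref{prop-order}(ii) gives $(c_{j-1})_{>s}\precsim(c_j)_{>s}$. If $s\in G_j$, then $s$ is an eigenvalue of an operator $c'$ with $c_{j-1}\leq c'\leq c_j$, and one even has
$$
(c_{j-1})_{>s}\oplus s\one_1\;\precsim\;c'_{\geq s}\;\precsim\;(c_j)_{\geq s}\;=\;(c_j)_{>s}\;.
$$
Since $(c_0)_{>s}=b_{>s}$ and $(c_n)_{>s}\precsim\hat a_{>s}\precsim a_{>s}$, it follows that $\sum_{j=1}^n\chi_{G_j}(s)\leq\zeta(s)\leq\xi(s)$. The last $p$ sets have complements that are thin at $x$. Consequently
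\begin{equation}
\label{eq-count}
p+\sum_{j=1}^r\chi_{G_j}\;\leq\;\xi\qquad\mbox{on $(x,\infty)$, outside a set that is thin at $x$.}
\end{equation}
For $r=0$ this is (i).

In both cases of (ii), $\xi$ equals a finite constant outside a thin set. So $d<\infty$ by (i), and we may take $p=(d+z)_+$. Suppose that $\Sigma$ does not accumulate at $x$ from the right. Then neither do the spectra of the finite rank perturbations $c_j$ of $c_0$. Each of the $r-z$ sets among $G_1,\dots,G_r$ that are not thin therefore contains an interval with left end $x$. Thus \eqref{eq-count} gives $\xi(x+)\geq p+r-z\geq d+r$.

Suppose instead that $\{\xi\neq d_+\}$ is thin. Then \eqref{eq-count} gives $(d+z)_+\leq d_+$. This forces $z\leq d_-$ and $p=d_+$. Using \eqref{eq-count} again, all of $G_1,\dots,G_r$ are thin, and so $r=z\leq d_-$.
\qed

\begin{proposi}
\label{prop-nec}
If $b\precsim a$, then condition {\rm (i)} or {\rm (ii)} of Theorem~\ref{theo-crit} holds.
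\end{proposi}

\noindent {\bf Proof.} For large arguments $\zeta$ vanishes. Let $x\geq e$ be minimal such that $\zeta\leq\xi$ on $(x,\infty)\setminus\Sigma$, and suppose that $x>e$. Then $m_a(x)<\infty$, and $\Sigma$ misses an interval $(x-\delta,x)\subset(e,\infty)$. For $t$ in this interval, $a_{>t}=a_{\geq x}$ and $b_{>t}=b_{\geq x}$. Proposition~\ref{prop-step}(ii), together with \eqref{eq-rule1} and \eqref{eq-rule2}, gives $\zeta(t)\leq\xi(x-)=\xi(t)$. If $x\notin\Sigma$, then also $\zeta(x)\leq\zeta(t)\leq\xi(x)$. This contradicts the minimality of $x$. Hence $x=e$.

Now assume that $e>0$ and $m_a(e)<\infty$. The thinness of the sets $\{\xi<p\}$ is Proposition~\ref{prop-step}(i). Suppose that both $(\alpha)$ and $(\beta)$ fail. Then $\sigma(a)$ misses an interval $(e-\delta,e)$, and Proposition~\ref{prop-step}(ii) applies at $e$. Put $l=d_-(e)$ if $\Sigma$ accumulates at $e$ from the right, and $l=\xi(e+)-d(e)$ if it does not. For every $r\in\NM_0$ not exceeding the rank of $\chi_{(e-\delta,e)}(b)$,
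$$
b_{\geq e}\oplus(e-\delta)\one_r\;\precsim\;b_{>e-\delta}\;\precsim\;a_{>e-\delta}\;=\;a_{\geq e}\;,
$$
and therefore $r\leq l$. Thus $l\geq0$, the multiplicity $m_b(e)$ is finite, and $\Sigma$ does not accumulate at $e$ from the left. Setting $\xi=l$ just to the left of $e$, and at $e$ if $e\notin\Sigma$, extends the profile. This contradicts the choice of $e$.
\qed

\begin{proposi}
\label{prop-suff}
Let $a$ and $b$ commute with structures. If condition {\rm (i)} or {\rm (ii)} of Theorem~\ref{theo-crit} holds, then $b\pth a$.
\end{proposi}

\noindent {\bf Proof.} All finite multiplicities are multiples of $\kappa$. So are the values of $\xi$, for otherwise \eqref{eq-rule1} and \eqref{eq-rule2} give a contradiction at the supremum of the exceptional points. Introduce the bounded sets
$$
G_j\;=\;\{t\in(e,\infty)\setminus\Sigma\,:\,\xi(t)\geq\kappa j\}\;,\qquad j\geq1\;,
$$
which have countable boundaries. At each $x>e$, exactly $d_+(x)/\kappa$ of them have a pole and exactly $d_-(x)/\kappa$ of them have a zero. Indeed, under \eqref{eq-rule1} these are the sets whose characteristic function jumps at $x$. Under \eqref{eq-rule2} they are the sets with $\kappa j\leq d_+(x)$ and with $\kappa j\leq d_-(x)$ respectively. No $G_j$ has a zero at $e$. Let $\rho\leq\infty$ be the number of $j$ for which $G_j$ has a pole at $e$, that is, for which $\{\xi<\kappa j\}$ is thin at $e$. Proposition~\ref{prop-layers} gives
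\begin{equation}
\label{eq-upper}
b_{>e}\oplus e\one_{\kappa\rho}\;\pth\;a_{>e}\;.
\end{equation}
If $e=0$, then $b=b_{>0}$ and the proof is finished. It is also finished if $m_a(e)=\infty$ or $\rho=\infty$, because $b_{\leq e}\pth e\one_\infty$.

From now on, assume condition (ii) with $e>0$ and $\rho<\infty$. Then $q=d_+(e)/\kappa$ satisfies $q\leq\rho$, and \eqref{eq-upper} gives $b_{\geq e}\pth a_{\geq e}$. It remains to accommodate $b_{<e}$.

Observe that $b_{<e}\pth c_{<e}$ for every self-adjoint $c$ which commutes with a structure and whose spectrum accumulates at $e$ from the left. To see this, choose $0=u_0<u_1<\dots$ converging to $e$. There are disjoint Borel sets $\Delta_n\subset[u_n,e)$ for which $\chi_{\Delta_n}(c)$ has infinite rank. Then embed the spectral subspace of $b$ for $[u_{n-1},u_n)$ into that of $c$ for $\Delta_n$. Taking $c=a$ settles case $(\alpha)$.

In case $(\beta)$, choose a strictly increasing sequence $s_i\to e$ and put $c=\bigoplus_is_i\one_\kappa$. By the observation and because $m_b(e)\leq\kappa q+m_a(e)$, it is enough to prove
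\begin{equation}
\label{eq-absorb}
b_{>e}\oplus e\one_{\kappa q}\oplus c\;\pth\;a_{>e}\;.
\end{equation}
The set $G=G_{q+1}$ is not thin at $e$, since $\{\xi<\kappa q\}$ is thin and $\{\xi\neq\kappa q\}$ is not. We use the fact that a divergent series of non-negative numbers can be split into infinitely many divergent series. There are two cases.

Suppose first that there are points $t_1>t_2>\dots$ outside $\Sigma\cup G$ which converge to $e$. One may take $t_1>\max\Sigma$. Choose a partition of $\NM$ into infinitely many sets $N_i$ such that none of the sets
$$
G^{(i)}\;=\;(s_i,e)\;\cup\;\bigcup_{n\in N_i}G\cap(t_{n+1},t_n)
$$
is thin at $e$. Replace $G$ by all the $G^{(i)}$ in the family $(G_j)$. As each $t_n$ has a neighborhood disjoint from $G$, the numbers of poles and zeros at points above $e$ do not change. The set $G^{(i)}$ has a pole at $s_i$, and it has neither a pole nor a zero at $e$. The sets $G_1,\dots,G_q$ keep their poles at $e$. So Proposition~\ref{prop-layers} yields \eqref{eq-absorb}.

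In the other case, $G$ contains $(e,y_0]\setminus\Sigma$ for some $y_0>e$ outside $\Sigma$. Replacing $G$ by $G\cap(y_0,\infty)$ creates a pole at $y_0$ and changes nothing else above $e$. Hence
\begin{equation}
\label{eq-spare}
b_{>e}\oplus y_0\one_\kappa\oplus e\one_{\kappa q}\;\pth\;a_{>e}\;.
\end{equation}
Furthermore, the eigenvalues of $b$ accumulate at $e$ from the right. If they did not, all $x\in\Sigma$ slightly above $e$ would have $d_+(x)=0$. Rule \eqref{eq-rule2} cannot hold at such points, because $\xi\geq\kappa$ there. So they would be isolated eigenvalues of $a$, infinitely many by $(\beta)$. Then \eqref{eq-rule1} would give $\xi(t)\to\infty$ as $t\downarrow e$, contrary to $\rho<\infty$.

Choose eigenvalues $y_1>y_2>\dots$ of $b$ in $(e,y_0)$ converging to $e$. Partition $\NM_0$ into infinitely many sets $N_i$ such that none of the sets $(s_i,e)\cup\bigcup_{n\in N_i}(y_{n+1},y_n)$ is thin at $e$. This family has one pole at each $s_i$ and one zero at $y_0$. At each $y_n$ with $n\geq1$ it has either one pole and one zero, or none of both. There are no other poles or zeros. By Proposition~\ref{prop-layers},
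$$
c\oplus\bigoplus_{n\geq1}y_n\one_\kappa\;\pth\;\bigoplus_{n\geq0}y_n\one_\kappa\;,
$$
and thus $b_{>e}\oplus c\pth b_{>e}\oplus y_0\one_\kappa$. Together with \eqref{eq-spare} this proves \eqref{eq-absorb}.
\qed

\noindent {\bf Proof} of Theorems~\ref{theo-main} and \ref{theo-crit}. Every self-adjoint operator commutes with some conjugation. Hence Propositions~\ref{prop-XSY}, \ref{prop-nec} and \ref{prop-suff}, the last one used with $\kappa=1$, give the first claim of Theorem~\ref{theo-crit}.

For Theorem~\ref{theo-main} one may assume $T\neq0$ and, after rescaling $S$, also $\|X\|=\|Y\|=1$. Then $b\precsim a$ by Proposition~\ref{prop-XSY}. Propositions~\ref{prop-nec} and \ref{prop-suff} give $b\pth a$ for the structures $\theta_T$ and $\theta_S$. By Proposition~\ref{prop-order}(iii) there is an intertwining contraction $A$ with $A^*aA=b$, and Proposition~\ref{prop-polar} completes the proof. The last claim of Theorem~\ref{theo-crit} follows at once.
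\qed

\section{Proof of the results on invertible factors}
\label{sec-inv}

\noindent {\bf Proof} of Theorem~\ref{theo-inv}(i). After rescaling $S$ and $X$ one has $\|X\|\|Y\|=\|X^{-1}\|\|Y^{-1}\|=:\gamma\geq1$. Let $|S|Y=Vc$ as in Proposition~\ref{prop-XSY}. Now $V$ is unitary from $\Ker(T)^\perp$ onto $\Ker(S)^\perp$, and operator monotonicity of the square root gives
$$
\|X^{-1}\|^{-1}c\;\leq\;|T|\;\leq\;\|X\|\,c\;,\qquad \|Y^{-1}\|^{-1}|S|\;\leq\;VcV^*\;\leq\;\|Y\|\,|S|\;.
$$
Thus $\gamma^{-1}a\leq VbV^*\leq\gamma a$. The same inequalities hold for $a+\delta$ and $b+\delta$ with $\delta>0$. Since the logarithm is operator monotone as well,
\begin{equation}
\label{eq-log}
\big\|\log(VbV^*+\delta)-\log(a+\delta)\big\|\;\leq\;\log\gamma\;.
\end{equation}
If self-adjoint operators satisfy $\|h-h'\|\leq g$, then the rank of $\chi_{[s,t]}(h')$ is at most that of $\chi_{[s-g,t+g]}(h)$. Indeed, a unit vector $\psi$ in the first range obeys $\|(h-\frac{s+t}2)\psi\|\leq\frac{t-s}2+g$, so it is not orthogonal to the second range.

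Put $q=\lambda^{1/2}$ and choose $L\in\NM$ with $\gamma<q^L\leq q\gamma$. For $n\in\ZM$, let $\Ee_n$ and $\Ff_n$ be the spectral subspaces of $a$ and $b$ for $(q^{n-1},q^n]$. Using \eqref{eq-log} with $\delta$ small, depending on $k$ and $l$, one obtains
\begin{equation}
\label{eq-hall}
\sum_{n=k}^l\dim\Ff_n\;\leq\;\sum_{n=k-L}^{l+L}\dim\Ee_n\;,\qquad k\leq l\;,
\end{equation}
and the same with $\Ee$ and $\Ff$ exchanged.

Decompose all these spaces into blocks for $\theta_S$ and $\theta_T$. Call a block of $\Ff_n$ adjacent to a block of $\Ee_m$ if $|n-m|\leq L$. The $\Ff$-blocks can be mapped injectively to adjacent $\Ee$-blocks. Those adjacent to an infinite dimensional $\Ee_m$ are sent into such a space. The others have finitely many neighbors each, none of which has been used. By \eqref{eq-hall}, any $r$ of them have at least $r$ neighbors, so that the marriage theorem of M.~Hall \cite{Hal} applies. There is likewise an injection in the opposite direction, and the Schr\"oder--Bernstein construction combines the two into a bijection between adjacent blocks.

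This bijection defines an intertwining unitary $U$. Rounding $a$ and $b$ up to powers of $q$ shows that $q^{-L-1}a\leq UbU^*\leq q^{L+1}a$. By Douglas' lemma, applied in both directions, $Ub^{1/2}=a^{1/2}A$ with an invertible intertwining $A$ satisfying $\|A^{\pm1}\|^2\leq q^{L+1}\leq\lambda\gamma$. Proposition~\ref{prop-polar} applies to $A$. Finally, extend $A$ by a unitary from $\Ker(T)$ onto $\Ker(S)=Y\Ker(T)$, which does not change $A^\tau SA$.
\qed

\noindent {\bf Proof} of Theorem~\ref{theo-inv}(ii). Put $y_0=16$ and $y_n=1+2^{1-n}$ for $n\geq1$. Let $a_1=\bigoplus_{n\geq1}y_n\one_2$ and $b_1=a_1\oplus\frac12\one_2$, and consider
\begin{align*}
S&=a_1\oplus16\,\one_2\oplus256\,a_1^{-1}&&\mbox{on }\;\Hh=\Ee_1\oplus\Ee_0\oplus\Ee_2\;,\\
T&=b_1\oplus8\,b_1^{-1}&&\mbox{on }\;\Hh=\Ff_1\oplus\Ff_2\;.
\end{align*}
All multiplicities are $2$, so the eigenspaces can be chosen $\Theta$-invariant. Then $S$ and $T$ are odd symmetric. The idea is that the two halves of $T$ each need one dimension of $\Ee_0$, whereas a symmetric factorization cannot split this Kramers pair.

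Let $a'=a_1\oplus16\,\one_1$. Consider the two sets $(\frac12,1)\cup\bigcup_n(y_{n+1},y_n)$, where $n\geq0$ runs through the even numbers for the first set and through the odd numbers for the second. Neither is thin at $1$. Proposition~\ref{prop-layers} with $\kappa=1$ therefore provides a unitary $U$ with $b_1\leq U^*a'U$. Put $Z=(a')^{-1/2}Ub_1^{1/2}$ and $Z'=32^{-1/2}(Z^*)^{-1}$. Both are contractions whose inverses have norm at most $32^{1/2}$, and
$$
Z^*a'Z\;=\;b_1\;,\qquad (Z')^*\,256(a')^{-1}Z'\;=\;8\,b_1^{-1}\;.
$$
As $S=a'\oplus256(a')^{-1}$, the operator $Y=Z\oplus Z'$ satisfies $T=Y^*SY$, $\|Y\|\leq1$ and $\|Y^{-1}\|^2\leq32$.

Suppose that $T=A^\tau SA$ with $\|A\|\leq1$ and $\|A^{-1}\|^2\leq32$. Put $\Uu=A\Ff_2$ and $\Nn=\Uu^\perp\cap(\Ee_0\oplus\Ee_2)$. Using only that $A$ is an invertible contraction, we show
\begin{equation}
\label{eq-claim}
\Uu\cap\Ee_1\;=\;\{0\}\;,\qquad\dim\Nn\;\geq\;2\;.
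\end{equation}
Let $\Pi$ be the projection onto $\Ee_0\oplus\Ee_2$, and let $B=\Pi A|_{\Ff_2}:\Ff_2\to\Ee_0\oplus\Ee_2$. Compress the identity $\Theta T=A^*\Theta SA$ to $\Ff_2$. Since $T\geq4$ on $\Ff_2$ and $\|a_1\|=2$, the operator $B^*\Theta SB$ is invertible. Hence $B$ is injective, which is the first claim. Moreover, $B$ has closed range, and $\Ee_0\oplus\Ee_2$ is the direct sum of $\Ran(B)$ and $\Ker(B^*\Theta S)$. These two subspaces are orthogonal for the non-degenerate alternating form $\langle\Theta\phi,S\psi\rangle$. The second one thus carries a non-degenerate alternating form. Its dimension is $\dim\Nn$, so $\dim\Nn\neq1$.

It remains to exclude $\Nn=\{0\}$. In that case $B$ is bijective. So each $\phi\in\Ff_1$ determines a vector $\psi\in\phi+\Ff_2$ with $A\psi\in\Ee_1$. Let us show by induction on $n\geq1$ that $A$ maps $\Ker(T-y_n)$ isometrically onto $\Ker(S-y_n)$. Being a contraction, $A$ then also maps the orthogonal complement of the first space into that of the second. Assume the claim for all smaller indices, and let $\phi\in\Ker(T-y_n)$. Then $A\psi$ lies in the spectral subspace of $S$ for $(1,y_n]$, and
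$$
y_n\|\psi\|\;\leq\;\|T\psi\|\;\leq\;\|SA\psi\|\;\leq\;y_n\|A\psi\|\;\leq\;y_n\|\psi\|\;.
$$
Equality throughout gives $\psi=\phi$, $A\phi\in\Ker(S-y_n)$ and $\|A\phi\|=\|\phi\|$, which completes the induction. Now take $0\neq\phi\in\Ker(T-\frac12)$. Then $A\psi\in\Ee_1$ is orthogonal to all eigenspaces of $a_1$, so $A\psi=0$. This is impossible, and \eqref{eq-claim} is proved.

The contraction $A'=32^{-1/2}(A^{-1})^\tau$ satisfies $8T^{-1}=(A')^\tau(256S^{-1})A'$. The pair $256S^{-1}$, $8T^{-1}$ has the same form as $S$, $T$ with the subspaces labelled $1$ and $2$ exchanged. Moreover, $A'\Ff_1=\Theta^{-1}\Uu^\perp$. Therefore \eqref{eq-claim} also yields
$$
\Uu^\perp\cap\Ee_2\;=\;\{0\}\;,\qquad\dim\Nn'\;\geq\;2\;,\quad\mbox{where }\;\Nn'=\Uu\cap(\Ee_0\oplus\Ee_1)\;.
$$
The projection onto $\Ee_0$ is thus injective on $\Nn$ and on $\Nn'$. The two images are orthogonal, because $\Nn\perp\Nn'$ and $\Ee_1\perp\Ee_2$. Hence $\dim\Ee_0\geq4$, a contradiction.
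\qed

\section{Continuous choice of the factor}
\label{sec-cont}

\noindent {\bf Proof} of Theorem~\ref{theo-cont}. If $\dim\Hh=\infty$, there is an isometry $V$ whose range is orthogonal to its image under $\Theta$. For $\epsilon=-1$, let the range be spanned by one vector from each Kramers pair of a basis. For $\epsilon=1$, use the vectors $\phi_{2n-1}+\imath\phi_{2n}$ built from a $\Theta$-fixed orthonormal basis. The isometry $V'=\Theta^{-1}V\Theta$ then satisfies
$$
V^*V'=0\;,\qquad V^\tau=(V')^*\;,\qquad (V')^\tau=V^*\;.
$$
With the polar decomposition $T=U|T|$, put $M=|T|^{1/2}$, $N=U|T|^{1/2}$ and
$$
A(T)\;=\;\tfrac1{\sqrt2}\,(VM+V'N)\;.
$$
Then $A(T)^*A(T)=\frac12(M^*M+N^*N)=|T|$ and $A(T)^\tau A(T)=\frac12(M^\tau N+N^\tau M)$. From $(T^*T)^\tau=TT^*$ one gets $M^\tau=|T^*|^{1/2}$. Hence $M^\tau N=T$ and $N^\tau M=T^\tau=T$.

The operators $M$ and $N$ are entries of $f\big(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\big)$ for $f(x)=|x|^{1/2}$ and $f(x)={\rm sgn}(x)|x|^{1/2}$. By a theorem of Aleksandrov and Peller \cite{AP}, every function $f$ on $\RM$ that is H\"older continuous of order $\frac12$ satisfies $\|f(h)-f(h')\|\leq C_f\|h-h'\|^{1/2}$ for self-adjoint $h$ and $h'$. This gives the stated estimate.

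Finally, let $\epsilon=-1$ and $\dim\Hh=2n\geq4$, and suppose that $A(\cdot)$ is continuous with $A(T)^\tau A(T)=T$. Then $B\mapsto B\,A(B^\tau B)^{-1}A(\one)$ is a retraction of ${\rm GL}(2n,\CM)$ onto $\{B:B^\tau B=\one\}={\rm Sp}(2n,\CM)$. No such retraction exists, since $\pi_4({\rm Sp}(2n,\CM))=\ZM_2$ while $\pi_4({\rm GL}(2n,\CM))=0$.
\qed

\end{document}
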